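\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal{J}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\Xb}{\overline{X}}

\begin{document}

\title{\large\textbf{A SHORT PROOF OF THE NA\"IM KERNEL ESTIMATE\\ ON SELF-SIMILAR SETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a self-similar set with the open set condition. Kong, Lau and Wong proved that a natural random walk on the augmented tree of $K$ induces an energy form on $K$ with jump kernel of order $|\xi-\eta|^{-(\alpha+\beta)}$. Their proof depends on Ancona's theorem and on Silverstein's boundary theory. We give a short proof that uses neither. Once the walk is conditioned to reach the root, a single first-moment estimate yields both the size and the continuity of the Na\"im kernel. The Martin boundary, the hitting distribution and the Douglas formula then follow directly.
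\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

\noindent The Dirichlet integral of a harmonic function on the unit disk can be computed from its boundary values $u$. By Douglas's formula, it is a constant multiple of
$$
\iint (u(\xi)-u(\eta))^2\,|\xi-\eta|^{-2}\,d\xi\,d\eta ,
$$
the integral being over pairs of points of the circle. Doob \cite{Do} extended this to general domains, with the kernel of Na\"im \cite{Na} in place of $|\xi-\eta|^{-2}$, and Silverstein \cite{Si} extended it to Markov chains.

To describe the discrete version, consider a connected, locally finite graph $X$ with root $\vartheta$ and symmetric conductances $c(x,y)>0$ on its edges. Put $m(x)=\sum_y c(x,y)$, and let $\{Z_k\}$ be the walk with transition probability $P(x,y)=c(x,y)/m(x)$. Suppose that its Green function $G=\sum_{k\ge0}P^k$ is finite. The \emph{Martin kernel}, the \emph{Na\"im kernel} and the \emph{graph energy} are
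$$
K(x,y)=\frac{G(x,y)}{G(\vartheta,y)},\qquad
\Theta(x,y)=\frac{K(x,y)}{G(x,\vartheta)},\qquad
\en_X[f]=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2 .
$$
Since $m(x)G(x,y)=m(y)G(y,x)$, the kernel $\Theta$ is symmetric. The \emph{Martin boundary} $\mathcal M$ is the boundary of the smallest compactification of $X$ to which every $K(x,\cdot)$ extends continuously. A function $u$ on $\mathcal M$ has the harmonic extension $Hu(x)=\mathbb E_xu(Z_\infty)$, where $Z_\infty=\lim Z_k$, and its \emph{induced energy} is $\en_X[Hu]$. On trees all these objects can be computed explicitly \cite{Ki,BGPW}.

\medskip

Now let $K$ be a self-similar set with the open set condition (OSC). Let $r$ be the smallest contraction ratio, $\alpha$ the Hausdorff dimension, and $\mu$ the normalized $\alpha$-dimensional Hausdorff measure on $K$. Kaimanovich \cite{Ka} and Lau and Wang \cite{LW1,LW2} attached to $K$ a hyperbolic graph, the \emph{augmented tree}, whose hyperbolic boundary $\partial_HX$ is $K$. On this graph Kong, Lau and Wong \cite{KLW} introduced the \emph{$\lambda$-natural random walks} ($\lambda$-NRW), $0<\lambda<1$; the definitions are recalled in Sections~\ref{sec:2} and~\ref{sec:3}. Write $|x|$ for the level of a vertex, $(\cdot|\cdot)$ for the Gromov product, and $\beta=\log\lambda/\log r$. The purpose of this paper is to reprove the following two theorems, for arbitrary contraction ratios and all $\lambda\in(0,1)$.

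\begin{theorem}[{\cite[Theorems 1.2, 1.3]{KLW}}]\label{th1.1}
For a $\lambda$-NRW, the spaces $\mathcal M$, $\partial_HX$ and $K$ are canonically homeomorphic, the hitting distribution from $\vartheta$ is $\mu$, and
$$
K(x,\xi)\asymp\lambda^{|x|-(x|\xi)}r^{-\alpha(x|\xi)},\qquad x\in X,\ \xi\in K .
$$
\end{theorem}

The main theorem of \cite{KLW} concerns the boundary values of $\Theta$, which are defined there by a limit formula of Silverstein (see \eqref{eq5.2}).

\begin{theorem}[{\cite[Theorems 1.4, 6.4, 7.3]{KLW}}]\label{th1.2}
For a $\lambda$-NRW,
$$
\Theta(\xi,\eta)\asymp(\lambda r^\alpha)^{-(\xi|\eta)}\asymp|\xi-\eta|^{-(\alpha+\beta)},\qquad \xi,\eta\in K,\ \xi\ne\eta .
$$
For every $u\in L^2(K,\mu)$ the induced energy $\en_K[u]=\en_X[Hu]$, finite or not, satisfies
$$
\en_K[u]\asymp\iint_{\xi\neq\eta}\frac{(u(\xi)-u(\eta))^2}{|\xi-\eta|^{\alpha+\beta}}\,d\mu(\xi)\,d\mu(\eta).
$$
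\end{theorem}

The proof in \cite{KLW} establishes a strong isoperimetric inequality in order to apply Ancona's theorem \cite{An}, which supplies the Martin boundary and the multiplicativity of $G$ along geodesics. It then bounds Silverstein's limit by a recursion over the levels, and quotes his Douglas formula. The extension announced in \cite{KLW2} rests on the same two theorems. Continuous boundary extensions of $\Theta$ are known for diffusions, by way of Ancona inequalities \cite{LL} or the boundary Harnack principle \cite{KM}.

\medskip

We reverse the order and treat $\Theta$ first. Up to a factor, $\Theta(x,y)$ is the probability that the walk from $x$, \emph{conditioned to reach the root}, visits $y$. The conditioned walk spends a bounded expected time on each level, and the size of its steps decreases geometrically with the level. Hence it cannot travel far before it climbs to a given level (Lemma~\ref{le4.1}). This one fact gives the lower bound, the upper bound and the continuity of $\Theta$. No isoperimetric inequality, Ancona inequality, boundary Harnack principle or general boundary theory is needed. Apart from elementary probability, the only result we quote in the proof is Hutchinson's description of $\mu$.

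Several ingredients are borrowed. Lemma~\ref{le2.1} is a form of the theorem of \cite{Ka,LW1,LW2}. The birth and death chain in Lemma~\ref{le3.2} comes from \cite[Proposition 4.1]{KLW}, where it is credited to Kigami. Doob transforms are a standard tool near a boundary; see \cite{GS}. Deducing H\"older continuity from a hitting estimate is the method of Krylov and Safonov \cite{KS}, and playing oscillation decay against an a priori growth bound is the idea behind the Carleson estimate in \cite{CFMS}. Computing the energy from the variance $H(u^2)-(Hu)^2$ goes back to Doob and Fukushima; see \cite{Do} and \cite[Chapter 5]{CF}. What is new, as far as we know, is that on the augmented tree the first-moment bound for the conditioned walk suffices for the whole theorem.

\medskip

Sections~\ref{sec:2} and~\ref{sec:3} set up the graph and the walk. Section~\ref{sec:4} contains the estimate of $\Theta$. Theorem~\ref{th1.1} is deduced in Section~\ref{sec:5}, and the proof of Theorem~\ref{th1.2} is completed in Section~\ref{sec:6}. The letter $C$, and the bounds implicit in $\asymp$, denote constants that depend only on the similitudes, the graph and the walk.

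\section{Self-similar sets and augmented trees}\label{sec:2}

\noindent Let $S_1,\dots,S_N$, $N\ge2$, be similitudes of a Euclidean space with ratios $r_i\in(0,1)$ and attractor $K$. We assume the OSC: for some nonempty bounded open set $U$, the sets $S_i(U)$ are disjoint subsets of $U$. After rescaling, $\operatorname{diam}K\le1$. For a word $x=i_1\cdots i_k$ put
$$
S_x=S_{i_1}\circ\cdots\circ S_{i_k},\qquad K_x=S_x(K),\qquad r_x=r_{i_1}\cdots r_{i_k},\qquad p_x=r_x^\alpha .
$$
By \cite{Hu}, $\sum_ip_i=1$ and $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$. Let $\J_0$ consist of the empty word $\vartheta$, and let
$$
\J_n=\{x=i_1\cdots i_k:\ r_x\le r^n<r_{i_1\cdots i_{k-1}}\}\quad(n\ge1),\qquad X={\bigcup}_{n\ge0}\J_n .
$$
For $x\in\J_n$ write $|x|=n$. The prefixes of $x$ that lie in $X$, including $x$, are its \emph{ancestors}, and the one in $\J_{n-1}$ is its \emph{parent} $x^-$. We have
\begin{equation}\label{eq2.1}
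p_x\asymp r^{\alpha|x|},\qquad \sum_{y:\,y^-=x}p_y=p_x,\qquad \mu=\sum_{x\in\J_n}p_x\,\mu\circ S_x^{-1}.
\end{equation}

Fix $\gamma>0$. In the \emph{augmented tree}, each $x\neq\vartheta$ is joined to $x^-$ by a vertical edge, and distinct $x,y\in\J_n$ are joined by a horizontal edge if $\operatorname{dist}(K_x,K_y)\le\gamma r^n$. We write $x\sim y$ for adjacency, $d$ for the graph distance, and $(x|y)=\frac12(|x|+|y|-d(x,y))$.

\medskip

It helps to picture $x$ as a point at height $r^{|x|}$ above $K_x$. Fix $o\in K$. Put $\iota(x)=S_x(o)$ and $h(x)=r^{|x|}$ for $x\in X$, and put $\iota(\xi)=\xi$ and $h(\xi)=0$ for $\xi\in K$. On the disjoint union $\Xb=X\cup K$ define
$$
\rho(x,y)=\max\{|\iota(x)-\iota(y)|,\ h(x),\ h(y)\}\le1 .
$$
This function satisfies the triangle inequality, and it becomes a metric if its diagonal values are replaced by $0$. With this metric $\Xb$ is a compactification of the discrete set $X$, and $\rho$ is continuous on $\Xb\times\Xb$. If $z$ is an ancestor of $x$, then $\rho(x,z)=r^{|z|}$. There is a constant $C_0>1$ such that
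\begin{equation}\label{eq2.2}
\rho(x,y)\le C_0r^{|x|}\quad\hbox{and}\quad\rho(a,y)\le C_0\,\rho(a,x)\qquad\hbox{for } x\sim y,\ a\in X .
\end{equation}
The degrees are bounded. Indeed, on a given level $n$ the sets $S_y(U)$ are disjoint, each contains a ball of radius comparable to $r^n$, and each lies within $Cr^n$ of $\iota(y)$. By \eqref{eq2.2} and comparison of volumes, only boundedly many of these $y$ are adjacent to a given vertex.

\begin{lemma}\label{le2.1}
For all $x,y\in X$ we have $\rho(x,y)\asymp r^{(x|y)}$.
\end{lemma}

\begin{proof}
The case $x=y$ is clear. Otherwise let $x=z_0,\dots,z_n=y$ be a geodesic, and put $j_0=|x|-(x|y)$. Then
$$
|z_j|\ge\max\{|x|-j,\ |y|-(n-j)\}=(x|y)+|j-j_0| .
$$
Summing \eqref{eq2.2} along the geodesic gives $\rho(x,y)\le Cr^{(x|y)}$.

Conversely, let $k\le\min\{|x|,|y|\}$ be the largest level on which the ancestors of $x$ and $y$ are equal or adjacent. Then $(x|y)\ge k-\frac12$. If $k=\min\{|x|,|y|\}$, then $\rho(x,y)\ge r^k$. If not, the ancestors on level $k+1$ are distinct and not adjacent, so $\rho(x,y)>\gamma r^{k+1}$.
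\end{proof}

The triangle inequality for $\rho$ now gives $(x|y)\ge\min\{(x|z),(z|y)\}-C$, which says that $X$ is hyperbolic. A Gromov metric $e^{-a(x|y)}$ is comparable to a power of $\rho$, so the completion of $X$ in that metric is $\Xb$, and $\partial_HX=K$. Gromov products with boundary points are defined by limits along geodesic rays, so Lemma~\ref{le2.1} remains true for $x,y\in\Xb$.

\section{Constant return ratio and last exits}\label{sec:3}

\begin{definition}[\cite{KLW}]\label{de3.1}
A $\lambda$-NRW is the walk on the augmented tree given by conductances with $c(x,x^-)=p_x\lambda^{-|x|}$ for $x\ne\vartheta$, and $c(x,y)\asymp c(x,x^-)$ on horizontal edges.
\end{definition}

By \eqref{eq2.1}, the edges from $x$ to its children have total conductance $p_x\lambda^{-|x|-1}$. In particular $m(\vartheta)=\lambda^{-1}$. Since the degrees are bounded,
\begin{equation}\label{eq3.1}
P(x,y)\asymp1\quad\hbox{for }x\sim y,\qquad
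e(x):=\frac{(1-\lambda)\,p_x\lambda^{-|x|-1}}{m(x)}\asymp1 .
\end{equation}

\begin{lemma}\label{le3.2}
Almost surely $|Z_k|\to\infty$. Moreover,
\begin{equation}\label{eq3.2}
G(x,\vartheta)=\frac{\lambda^{|x|}}{1-\lambda},\qquad G(\vartheta,y)=\frac{p_y}{e(y)} .
\end{equation}
The probability that the walk from $x$ visits $\J_n$, and does so for the last time at $y\in\J_n$, is $G(x,y)e(y)=p_yK(x,y)$. Also
\begin{equation}\label{eq3.3}
\sum_{y\in\J_n}G(x,y)e(y)=\min\{1,\lambda^{|x|-n}\}.
\end{equation}
\end{lemma}

\begin{proof}
Whenever the walk leaves a level $n\ge1$, it moves to level $n-1$ with probability $\lambda/(1+\lambda)$, whatever its past. By the gambler's ruin formula, $|Z_k|\to\infty$, and the walk from $x$ visits $\J_n$ with probability $\min\{1,\lambda^{|x|-n}\}$.

To leave $\J_n$ for good from $y$, the walk must step to a child of $y$ and never come back to $\J_n$. This has probability $e(y)$. So the last visit is at $y$ with probability $G(x,y)e(y)$, and summing over $y$ gives \eqref{eq3.3}. The case $n=0$ is the first formula in \eqref{eq3.2}. The second follows by reversibility, and it gives $G(x,y)e(y)=p_yK(x,y)$.
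\end{proof}

By \eqref{eq3.2} we have
\begin{equation}\label{eq3.4}
\Theta(x,y)=(1-\lambda)\lambda^{-|x|}K(x,y).
\end{equation}
The symmetry of $\Theta$ therefore turns \eqref{eq3.3} into
\begin{equation}\label{eq3.5}
\sum_{x\in\J_n}p_xK(x,y)=\lambda^{n-|y|}\sum_{x\in\J_n}p_xK(y,x)=1,\qquad |y|\ge n .
\end{equation}

\section{Estimation of the Na\"im kernel}\label{sec:4}

\noindent Put $s=\alpha+\beta$, so that $r^s=\lambda r^\alpha$. The walk conditioned to reach the root has transition probability
$$
Q(x,y)=\lambda^{|y|-|x|}P(x,y).
$$
At $x\ne\vartheta$ this exchanges the probability of moving to the parent with that of moving to some child, so $Q(x,\cdot)$ has mass $1$. At $\vartheta$ it has mass $\lambda$, and the missing mass is the probability of being killed. Let $F(x,y)=G(x,y)/G(y,y)$ be the probability that the original walk from $x$ ever visits $y$. The weight of every path from $x$ to $y$ is multiplied by $\lambda^{|y|-|x|}$, so the $Q$-walk has
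$$
G^Q(x,y)=\lambda^{|y|-|x|}G(x,y),\qquad F^Q(x,y)=\lambda^{|y|-|x|}F(x,y).
$$
From \eqref{eq3.1}--\eqref{eq3.3} we read off
\begin{equation}\label{eq4.1}
F^Q(x,\vartheta)=1,\qquad\sum_{y\in\J_n}G^Q(x,y)\le C\quad\hbox{for all }x,n .
\end{equation}
From \eqref{eq3.2}, \eqref{eq3.4} and $1\le G(y,y)\le1/e(y)$ we get
\begin{equation}\label{eq4.2}
\Theta(x,y)=F^Q(x,y)\,\Theta(y,y),\qquad\Theta(y,y)\asymp(p_y\lambda^{|y|})^{-1}\asymp r^{-s|y|}.
\end{equation}
Thus $\Theta(\cdot,y)$ is bounded, and it is $Q$-harmonic off $y$. By symmetry, $\Theta(x,y)\le\Theta(x,x)$.

\medskip

For $a\in X$ and $t>0$ let $B(a,t)=\{x\in X:\rho(a,x)\le t\}$. If $r^{|a|}\le t\le1$, let $a(t)\in B(a,t)$ be the ancestor of $a$ on the level $k$ with $r^k\le t<r^{k-1}$. If $t<r^{|a|}$, then $B(a,t)$ is empty, and we put $a(t)=a$. In both cases \eqref{eq4.2} gives $\Theta(a(t),a(t))\le Ct^{-s}$, and in the first case the two sides are comparable.

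\begin{lemma}\label{le4.1}
There are $L\ge1$ and $q\in(0,1)$ with the following property. For $a\in X$, $t\le1$ and $x\in B(a,t)$, the $Q$-walk from $x$ reaches $a(t)$ without leaving $B(a,Lt)$ with probability at least $q$.
\end{lemma}

\begin{proof}
Let $z=a(t)$ and $k=|z|$. Since $r^{|x|}\le t$, we have $|x|\ge k$. By \eqref{eq4.1} the walk reaches $\J_k$, say for the first time at $w$. By \eqref{eq2.2} and \eqref{eq4.1}, the expected $\rho$-length of its path up to that time is at most
$$
C_0\sum_{n>k}r^n\sum_{y\in\J_n}G^Q(x,y)\le Cr^k\le Ct .
$$
By Markov's inequality, with probability at least $\frac12$ this path stays in $B(a,C_1t)$, where $C_1$ is a constant. In that event $\rho(w,z)\le Cr^k$. But $\rho(w,z)\asymp r^{k-d(w,z)/2}$ by Lemma~\ref{le2.1}, so $d(w,z)$ is at most a constant $D$. By \eqref{eq3.1}, with probability bounded below the walk next follows a geodesic from $w$ to $z$. By \eqref{eq2.2} it then stays in $B(a,C_0^DC_1t)$.
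\end{proof}

\begin{lemma}\label{le4.2}
There is $\theta>0$ with the following property. If $t<1$, and $f\ge0$ is bounded and $Q$-harmonic on $B(a,t)$, then
$$
|f(x)-f(a)|\le C\Big(\frac{\rho(a,x)}{t}\Big)^{\theta}\sup_{B(a,t)}f,\qquad x\in B(a,t).
$$
\end{lemma}

\begin{proof}
Let $\omega(\tau)$ be the oscillation of $f$ on $B(a,\tau)$. Put $\Lambda=C_0L$, and suppose that $r^{|a|}\le\tau\le t/\Lambda$. Start the $Q$-walk at $x\in B(a,\tau)$, and stop it when it hits $a(\tau)$ or leaves $B(a,L\tau)$. As $\vartheta\notin B(a,t)$, the walk is stopped almost surely, before it can be killed. It stops in $B(a,\Lambda\tau)$ by \eqref{eq2.2}. By optional stopping and Lemma~\ref{le4.1}, $f(x)$ equals $qf(a(\tau))$ plus $1-q$ times an average of values of $f$ on $B(a,\Lambda\tau)$. Hence
$$
\omega(\tau)\le(1-q)\,\omega(\Lambda\tau).
$$
Iterating from $\tau=\rho(a,x)$ proves the lemma, with $\Lambda^{-\theta}=1-q$.
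\end{proof}

\begin{theorem}\label{th4.3}
The kernel $\Theta$ extends continuously to $\{(x,y)\in\Xb\times\Xb:\rho(x,y)>0\}$, and on this set
$$
\Theta(x,y)\asymp\rho(x,y)^{-s}\asymp(\lambda r^\alpha)^{-(x|y)} .
$$
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $x,y\in X$, $t=\rho(x,y)$ and $z=x(t)$. Both $x$ and $y$ lie in $B(x,t)$. Using $F^Q(x,y)\ge F^Q(x,z)F^Q(z,y)$, then \eqref{eq4.2}, symmetry and Lemma~\ref{le4.1}, we get
$$
\Theta(x,y)\ge F^Q(x,z)\,\Theta(z,y)=F^Q(x,z)F^Q(y,z)\,\Theta(z,z)\ge q^2\,\Theta(z,z)\asymp t^{-s}.
$$

\emph{Upper bound.} Fix $y\in X$, and put $f=\Theta(\cdot,y)$ and
$$
M=\sup_{x\in X}\rho(x,y)^sf(x)\le\Theta(y,y)<\infty .
$$
Given $x\in X$, let $t=\rho(x,y)/2$. The ball $B(x,t)$ does not contain $y$, and $\rho(\cdot,y)\ge t$ on it. So on this ball $f$ is $Q$-harmonic and at most $Mt^{-s}$. For $0<\varepsilon<1$, the vertex $z=x(\varepsilon t)$ equals $x$ or lies in $B(x,\varepsilon t)$. By Lemma~\ref{le4.2},
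$$
f(x)\le f(z)+C\varepsilon^\theta Mt^{-s}\le C(\varepsilon t)^{-s}+C\varepsilon^\theta Mt^{-s},
$$
where we used $f(z)\le\Theta(z,z)$. Multiplying by $(2t)^s$ and taking the supremum over $x$ gives
$$
M\le C\varepsilon^{-s}+C\varepsilon^\theta M .
$$
Choosing $\varepsilon$ with $C\varepsilon^\theta\le\frac12$ bounds $M$ independently of $y$.

\emph{Continuity.} Lemma~\ref{le4.2}, applied on the same ball, now gives
$$
|\Theta(x',y)-\Theta(x,y)|\le C\rho(x,x')^\theta\rho(x,y)^{-s-\theta}\qquad\hbox{if }\rho(x,x')\le\tfrac12\rho(x,y).
$$
By symmetry, $\Theta$ is uniformly continuous on $\{(x,y)\in X\times X:\rho(x,y)>t\}$ for each $t>0$. Hence it extends continuously, and the bounds pass to the limit. The second comparison in the theorem is Lemma~\ref{le2.1}.
\end{proof}

\section{Martin boundary and hitting distribution}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{th1.1}]
By \eqref{eq3.4} and Theorem~\ref{th4.3}, each $K(x,\cdot)$ extends continuously to $\Xb$ and satisfies the stated estimate. For distinct $\xi,\eta\in K$,
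$$
\frac{K(x,\xi)}{K(x,\eta)}=\frac{\Theta(x,\xi)}{\Theta(x,\eta)}\longrightarrow\infty\qquad\hbox{as }x\to\xi .
$$
So the extended kernels separate the points of $K$, and $\Xb$ is the Martin compactification. We saw in Section~\ref{sec:2} that it is also the hyperbolic one.

By \eqref{eq2.2} and \eqref{eq3.3}, the whole path of the original walk has expected $\rho$-length at most $C\sum_nr^n$. As $|Z_k|\to\infty$, the walk converges almost surely to a point $Z_\infty\in K$. By \eqref{eq2.1}, the measures $\sum_{y\in\J_n}p_y\delta_y$ converge weakly to $\mu$ on $\Xb$. Looking at the last visits to the levels $\J_n$ and using Lemma~\ref{le3.2}, we obtain for $\varphi\in C(\Xb)$
$$
\mathbb E_x\varphi(Z_\infty)=\lim_{n\to\infty}\sum_{y\in\J_n}p_yK(x,y)\varphi(y)=\int_KK(x,\xi)\varphi(\xi)\,d\mu(\xi).
$$
Thus under $\mathbb P_x$ the limit $Z_\infty$ has law $K(x,\xi)\,d\mu(\xi)$. For $x=\vartheta$ this is $\mu$.
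\end{proof}

For $\xi\in K$ put $\pi_n^\xi=\sum_{x\in\J_n}p_xK(x,\xi)\,\delta_x$. This is a probability measure, by \eqref{eq3.5}. By \eqref{eq3.4} and Theorem~\ref{th4.3}, it gives mass at most $C\lambda^nt^{-s}$ to $\{x:\rho(x,\xi)>t\}$. Hence
\begin{equation}\label{eq5.1}
\pi_n^\xi\longrightarrow\delta_\xi\quad\hbox{weakly on }\Xb .
\end{equation}

It remains to check that our continuous extension of $\Theta$ is the kernel considered in \cite{Si,KLW}. The function $K(\cdot,\xi)$ is harmonic, so $P(x,y)K(y,\xi)/K(x,\xi)$ is the transition probability of a walk, the \emph{$\xi$-process}. This walk is transient, with Green function $G^\xi(x,y)=G(x,y)K(y,\xi)/K(x,\xi)$. Start it at $\vartheta$, and let $\ell_n^\xi$ be the law of its position at its last visit to $\J_n$. Silverstein's definition of the kernel is the right side of the following identity.

\begin{proposition}\label{pr5.1}
For distinct $\xi,\eta\in K$,
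\begin{equation}\label{eq5.2}
\Theta(\xi,\eta)=\lim_{n\to\infty}\sum_{z\in\J_n}\ell_n^\xi(z)\,\Theta(z,\eta).
\end{equation}
\end{proposition}

\begin{proof}
Let $e^\xi(z)$ be the probability that the $\xi$-process from $z\in\J_n$ never returns to $\J_n$. Then $\ell_n^\xi(z)=G(\vartheta,z)K(z,\xi)e^\xi(z)$. By \eqref{eq3.2} we have $\ell_n^\xi\le C\pi_n^\xi$, so $\ell_n^\xi\to\delta_\xi$. As $\Theta(\cdot,\eta)$ is positive and continuous at $\xi$, the lower limit of the sums is at least $\Theta(\xi,\eta)$. On the other hand, for $y\in X$,
$$
\sum_{z\in\J_n}\ell_n^\xi(z)\,\Theta(y,z)=\Theta(y,\xi)\sum_{z\in\J_n}G^\xi(y,z)e^\xi(z)\le\Theta(y,\xi),
$$
because the last sum is the probability that the $\xi$-process from $y$ visits $\J_n$. Letting $y\to\eta$ shows that each sum in \eqref{eq5.2} is at most $\Theta(\xi,\eta)$.
\end{proof}

\section{Induced Dirichlet forms}\label{sec:6}

\noindent Theorem~\ref{th4.3} and Proposition~\ref{pr5.1} give the first assertion of Theorem~\ref{th1.2}. The second then follows from the Douglas formula. This formula is a case of \cite[Theorem 3.5]{Si}, but here it has a direct proof.

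\begin{theorem}\label{th6.1}
For every $u\in L^2(K,\mu)$,
$$
\en_X[Hu]=\frac1{2\lambda}\iint_{\xi\ne\eta}(u(\xi)-u(\eta))^2\,\Theta(\xi,\eta)\,d\mu(\xi)\,d\mu(\eta),
$$
where the value $+\infty$ is allowed.
\end{theorem}

\begin{proof}
Put $f=Hu$ and $\Gamma(y)=\sum_zc(y,z)(f(z)-f(y))^2$. We compute the variance of $u(Z_\infty)$ under $\mathbb P_x$ in two ways. It is finite, because $Z_\infty$ has the bounded density $K(x,\cdot)$. The martingale $f(Z_k)=\mathbb E_x[u(Z_\infty)\mid Z_0,\dots,Z_k]$ converges to $u(Z_\infty)$ in $L^2$, and its increments are orthogonal. Therefore
$$
\frac12\iint(u(\xi)-u(\eta))^2K(x,\xi)K(x,\eta)\,d\mu(\xi)\,d\mu(\eta)=\sum_{y\in X}G(x,y)\frac{\Gamma(y)}{m(y)} .
$$
Multiply by $m(x)e(x)=(1-\lambda)p_x\lambda^{-|x|-1}$ and sum over $x\in\J_n$. By reversibility and \eqref{eq3.3},
\begin{equation}\label{eq6.1}
\frac1{2\lambda}\iint(u(\xi)-u(\eta))^2\,\Theta_n(\xi,\eta)\,d\mu(\xi)\,d\mu(\eta)=\sum_{y\in X}\Gamma(y)\min\{1,\lambda^{|y|-n}\},
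\end{equation}
where
$$
\Theta_n(\xi,\eta)=(1-\lambda)\lambda^{-n}\sum_{x\in\J_n}p_xK(x,\xi)K(x,\eta).
$$
As $n\to\infty$, the right side of \eqref{eq6.1} increases to $2\en_X[f]$.

For the left side, fix $\xi\ne\eta$ and let $A=\{x\in\Xb:\rho(x,\xi)\le\rho(x,\eta)\}$. By \eqref{eq3.4},
$$
\Theta_n(\xi,\eta)=\int_A\Theta(x,\eta)\,d\pi_n^\xi(x)+\int_{\Xb\setminus A}\Theta(x,\xi)\,d\pi_n^\eta(x).
$$
On $A$ we have $\rho(x,\eta)\ge\frac12|\xi-\eta|$, so the first integrand is at most $C\Theta(\xi,\eta)$ by Theorem~\ref{th4.3}. Since $A$ is a neighborhood of $\xi$, the first integral tends to $\Theta(\xi,\eta)$ by \eqref{eq5.1}. The second integral is treated in the same way. Thus $\Theta_n\le C\Theta$ and $\Theta_n\to2\Theta$ off the diagonal. We conclude from \eqref{eq6.1}, by dominated convergence if the integral in the theorem is finite and by Fatou's lemma if it is not.
\end{proof}

This completes the proof of Theorem~\ref{th1.2}. The method also gives two supplementary statements of \cite{KLW}.

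\medskip

\noindent\emph{Remark 1.} Every $K(\cdot,\xi)$ is a minimal harmonic function. Suppose that $f$ is harmonic and $0\le f\le K(\cdot,\xi)$. By the Poisson--Martin representation \cite[Section 24]{Wo}, $f=\int K(\cdot,\eta)\,d\sigma(\eta)$ for a finite positive measure $\sigma$ on $\mathcal M=K$. Then $\int\pi_n^\eta\,d\sigma(\eta)\le\pi_n^\xi$, and \eqref{eq5.1} gives $\sigma\le\delta_\xi$. So $f$ is a multiple of $K(\cdot,\xi)$.

\medskip

\noindent\emph{Remark 2.} A \emph{quasi-natural} walk is given by Definition~\ref{de3.1} with $p_x=p_{i_1}\cdots p_{i_k}$, where $(p_i)$ is any positive probability vector for which such conductances exist. The symmetry of $c$ forces $p_x\asymp p_y$ on horizontal edges. The same holds on vertical edges, since a child is longer than its parent by boundedly many letters. Hence Section~\ref{sec:3} and Lemmas~\ref{le4.1} and~\ref{le4.2} are unchanged.

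In the proof of Theorem~\ref{th4.3}, the role of $t^{-s}$ is now played by
$$
W(a,t)=\big(p_{a(t)}\lambda^{|a(t)|}\big)^{-1}\asymp\Theta(a(t),a(t)).
$$
This function is at least $1$, is nonincreasing in $t$, and satisfies $W(a,t/2)\le CW(a,t)$. Also $W(x,t)\asymp W(y,t)$ for $t=\rho(x,y)$, because $x(t)$ and $y(t)$ are at bounded distance by Lemma~\ref{le2.1}. With $M=\sup_xf(x)/W(y,\rho(x,y))$, the same proof gives the continuous extension and $\Theta(x,y)\asymp W(y,\rho(x,y))$ on $X\times X$.

It follows that $\Theta$ is bounded on each set $\{\rho\ge t\}$, that $\Theta\to\infty$ as $\rho\to0$, and that $\Theta(x,y)\le C\Theta(x',y)$ whenever $\rho(x,y)\ge\frac12\rho(x',y)$. These are the only bounds needed in the arguments of Sections~\ref{sec:5} and~\ref{sec:6}. So again $\mathcal M=K$, the hitting distribution is the self-similar measure with weights $(p_i)$, and Theorem~\ref{th6.1} holds for that measure.

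\begin{thebibliography}{CFMS}

\bibitem[An]{An} A.~Ancona, Positive harmonic functions and hyperbolicity, in \emph{Potential Theory: Surveys and Problems}, Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem[BGPW]{BGPW} A.~Bendikov, A.~Grigor'yan, C.~Pittet and W.~Woess, Isotropic Markov semigroups on ultra-metric spaces, \emph{Russian Math. Surveys} 69 (2014), 589--680.

\bibitem[CFMS]{CFMS} L.~Caffarelli, E.~Fabes, S.~Mortola and S.~Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, \emph{Indiana Univ. Math. J.} 30 (1981), 621--640.

\bibitem[CF]{CF} Z.-Q.~Chen and M.~Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton Univ. Press, 2012.

\bibitem[Do]{Do} J.~L.~Doob, Boundary properties of functions with finite Dirichlet integrals, \emph{Ann. Inst. Fourier} 12 (1962), 573--621.

\bibitem[GS]{GS} P.~Gyrya and L.~Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, \emph{Ast\'erisque} 336 (2011).

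\bibitem[Hu]{Hu} J.~E.~Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem[Ka]{Ka} V.~A.~Kaimanovich, Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization, in \emph{Fractals in Graz 2001}, Birkh\"auser, 2003, 145--183.

\bibitem[KM]{KM} N.~Kajino and M.~Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains, arXiv:2312.08546.

\bibitem[Ki]{Ki} J.~Kigami, Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees, \emph{Adv. Math.} 225 (2010), 2674--2730.

\bibitem[KLW]{KLW} S.-L.~Kong, K.-S.~Lau and T.-K.~L.~Wong, Random walks and induced Dirichlet forms on self-similar sets, \emph{Adv. Math.} 320 (2017), 1099--1134; arXiv:1604.05440. Statement numbers refer to the arXiv version.

\bibitem[KLW2]{KLW2} S.-L.~Kong, K.-S.~Lau and T.-K.~L.~Wong, Random walks and induced Dirichlet forms on compact spaces of homogeneous type, arXiv:1804.02646.

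\bibitem[KS]{KS} N.~V.~Krylov and M.~V.~Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Math. USSR-Izv.} 16 (1981), 151--164.

\bibitem[LW1]{LW1} K.-S.~Lau and X.-Y.~Wang, Self-similar sets as hyperbolic boundaries, \emph{Indiana Univ. Math. J.} 58 (2009), 1777--1795.

\bibitem[LW2]{LW2} K.-S.~Lau and X.-Y.~Wang, On hyperbolic graphs induced by iterated function systems, arXiv:1610.03609.

\bibitem[LL]{LL} F.~Ledrappier and S.~Lim, Local limit theorem in negative curvature, arXiv:1503.04156.

\bibitem[Na]{Na} L.~Na\"im, Sur le r\^ole de la fronti\`ere de R.~S.~Martin dans la th\'eorie du potentiel, \emph{Ann. Inst. Fourier} 7 (1957), 183--281.

\bibitem[Si]{Si} M.~L.~Silverstein, Classification of stable symmetric Markov chains, \emph{Indiana Univ. Math. J.} 24 (1974), 29--77.

\bibitem[Wo]{Wo} W.~Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Univ. Press, 2000.

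\end{thebibliography}

\end{document}
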